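\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Br}{\mathrm{Bar}}
\newcommand{\Lo}{\otimes^{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ind}{Ind}

\title{Deformations of Calabi--Yau Functors\\[4pt]
\large Unobstructedness and Smoothing of Noncommutative Tyurin Degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
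\maketitle

\begin{abstract}
We study deformations of Calabi--Yau functors between smooth proper dg categories in characteristic zero. We show that the dg Lie algebra controlling them is homotopy abelian, as predicted by Katzarkov, Kontsevich and Pantev. We then glue two such functors along their common source. If their normal bimodules are inverse to each other, the glued category has a first order smoothing. Under the categorical form of the vanishing hypothesis of Kawamata and Namikawa, this extends to a formal smoothing. This gives the noncommutative Kawamata--Namikawa theorem asked for by Katzarkov, Pandit and Spaide.
\end{abstract}

\section{Introduction}

This paper deals with two deformation problems for Calabi--Yau functors, the noncommutative counterparts of a variety with a smooth anticanonical divisor.

The first is due to Katzarkov, Kontsevich and Pantev \cite[\S4.4.2]{KKP}. They consider a spherical functor $f$ from a smooth proper dg category to a smooth proper Calabi--Yau category, whose cotwist is the shifted Serre functor. They predict that the deformation theory of $f$ is homotopy abelian. We use the precise form of this notion given by Katzarkov, Pandit and Spaide \cite{KPS}: a \emph{compatible} spherical functor, which they show to be the same as a weak relative Calabi--Yau functor.

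The second is posed in \cite[\S1.3]{KPS}. Let $X_1\cup_D X_2$ be the union of two smooth projective varieties along a common smooth anticanonical divisor. Under a vanishing hypothesis, Kawamata and Namikawa \cite{KN} proved that it is smoothable when the two normal bundles of $D$ are inverse. This followed the work of Friedman on K3 surfaces \cite{Fr}. The question is whether there is such a theory for categories glued from two Calabi--Yau functors.

We prove the following.
\begin{enumerate}
\item \emph{Unobstructedness.} The deformation complex of a weak Calabi--Yau functor between smooth proper categories is homotopy abelian.
\item \emph{First order smoothing.} A category $W$ glued from two Calabi--Yau functors with inverse normal bimodules has a class $\theta\in\HH^2(W)$ whose cone has finite-dimensional cohomology. For a scheme, this condition says that the total space of the deformation is regular.
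\item \emph{Smoothing.} If the common boundary has no Hochschild cohomology in odd degrees $\le1$, then every class in $\HH^2(W)$ extends to a formal deformation.
\end{enumerate}

For a single smooth proper Calabi--Yau category, (1) was outlined in \cite{KKP} and proved by Iwanari \cite{Iw} and Tu \cite{Tu}. For commutative pairs it is in \cite{KKP,Ia}. The smoothing theorems known to us \cite{Fr,KN,CLM,FFR} all start from commutative local models such as $xy=t$. No such model is available for $W$. The theorem of Iwanari and Tu does not apply to $W$ either, since in general $W$ is not proper and its Hodge-to-de Rham spectral sequence does not degenerate.

Our method is to locate this failure of degeneration. The relative Hochschild complex of a functor between smooth proper categories does degenerate, by Mathew's form \cite{Ma} of Kaledin's theorem \cite{Ka}. The Hochschild complex of $W$ differs from such a relative complex by a part built from the boundary. The first piece of this part produces $\theta$, and all obstructions are confined to it.

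That obstructions lie in the kernel of the map from negative to periodic cyclic homology is due to de Thanhoffer de V\"olcsey and Van den Bergh for Calabi--Yau algebras \cite{TV}. We prove the version we need by recovering the Maurer--Cartan equation from its derivative, as in $T^1$-lifting \cite{Ra} and in \cite[\S5]{Pa}; compare also \cite{Te}.

Our categories are $\mathbb Z$-graded. Our deformations are formal and may be curved, and we make no claim of algebraizability. The hypothesis in (3) excludes an elliptic double curve. It has been removed in the commutative case \cite{CLM,FFR}, but we do not remove it here.

Section 2 fixes notation and recalls the results we use. Section 3 states the main theorems and some consequences. In Section 4 we construct $\theta$ and bound the torsion in the negative cyclic homology of $W$. The last section proves the main theorems. Three technical propositions are proved in Appendices A and B.

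\section{Preliminary}

The ground field $\Bbbk$ has characteristic zero. Degrees are cohomological, so $\HH_j$ lies in degree $-j$, and $u$ is a variable of degree $2$. Categories are small dg categories, considered up to Morita equivalence unless a model is chosen. Their colimits are homotopy colimits. A bimodule is \emph{finite} if each of its complexes has finite-dimensional total cohomology.

For a category $A$, let $\Br A$ be the normalized bar construction, spanned by composable words $[a_1|\cdots|a_l]$. Tensor products involving words are taken over the set of objects. Let $C_\bullet(A)$ be the normalized Hochschild complex, spanned by cyclic words $a_0[a_1|\cdots|a_l]$, with differential $b$ and Connes operator $\Delta$. Let $\g(A)=C^\bullet(A)[1]$ be the dg Lie algebra of normalized cochains. Its Maurer--Cartan elements are the curved $A_\infty$-deformations of $A$.

Write $A^*$ for the linear dual of the diagonal bimodule and $A^!$ for its bimodule dual. For a bimodule $Q$ there are natural identifications
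\begin{equation}\label{dual}
C_\bullet(A,Q)^*\simeq\RHom_{A^e}(Q,A^*),\qquad
\HH_j(A,Q)=\Hom_{D(A^e)}(A^![j],Q),
\end{equation}
the second for smooth $A$.

\subsection{Cartan Modules}

\begin{definition}
A \emph{Cartan module} over a dg Lie algebra $(\g,\delta)$ is a mixed complex $(M,b,\Delta)$ with operators $L_\phi$, $\iota_\phi$, $S_\phi$ and $\iota(\psi,\phi)$. They are multilinear in $\phi,\psi\in\g$, of degrees $|\phi|$, $|\phi|+1$, $|\phi|-1$ and $|\psi|+|\phi|$, and satisfy the following.
\begin{itemize}
\item \emph{Action:} $L$ is a dg Lie action on $(M,b)$ commuting with $\Delta$.
\item \emph{Cartan formula:} let $R$ be a graded-commutative algebra, $\gamma\in R\otimes\g$ a Maurer--Cartan element, and $\phi\in R\otimes\g$. Put
\[
\delta_\gamma=\delta+[\gamma,-],\qquad D_\gamma=b+u\Delta+L_\gamma,\qquad
I^\gamma_\phi=\iota_\phi+\iota(\gamma,\phi)+uS_\phi .
\]
Then
\begin{equation}\label{cartan}
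[D_\gamma,I^\gamma_\phi]+I^\gamma_{\delta_\gamma\phi}=uL_\phi .
\end{equation}
\end{itemize}
For $\gamma=0$ we write $D$ and $I_\phi$. A $b$-cycle $\omega$ is \emph{non-degenerate} if $\phi\mapsto\iota_\phi\omega$ is a quasi-isomorphism from $\g$ to a shift of $M$.
\end{definition}

Getzler's Cartan homotopy formula for curved $A_\infty$-algebras \cite{Ge} says that $C_\bullet(A)$ is a Cartan module over $\g(A)$, with $\iota_\phi$ the cap product. Each operator is a signed sum of terms obtained by rotating a word, inserting an identity, and applying cochains or composition to consecutive letters.

The dual of a Cartan module is a Cartan module. Indeed, the axioms involve only commutators, so we may replace every operator by minus its transpose.

\subsection{Deformation Complex of a Functor}

Let $f$ be a functor between smooth proper categories. It is represented by an inclusion $U\subset V$, usually not full, of dg categories with finitely many objects. To obtain one, choose generators and a cofibrant model $U$ of the source, and factor $f$ through a semi-free extension of $U$. Put
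\[
\g_f=\{\phi\in\g(V):\ \phi(\Br\, U)\subset U\},\qquad M_f=C_\bullet(V)/C_\bullet(U).
\]
Maurer--Cartan elements of $\g_f$ are simultaneous deformations of source, target and functor. For cochains in $\g_f$, Getzler's operators preserve $C_\bullet(U)$. Hence $M_f$ and $M_f^*$ are Cartan modules over $\g_f$.

Let $Z_f$ be the semi-orthogonal gluing along $f$. It contains disjoint full copies of $U$ and $V$, and $Z_f(x,y)=V(x,y)$, $Z_f(y,x)=0$ for $x\in U$, $y\in V$. The next comparison is of a known type \cite{GS,Ke2}. Its proof is in Appendix A.

\begin{proposition}\label{glued}
There is a quasi-isomorphism of dg Lie algebras $\g_f\to\g(Z_f)$.
\end{proposition}

Since $\g(Z_f)$ is Morita invariant \cite{Ke2}, the choice of model does not matter.

\begin{proposition}\label{degen}
Let $M$ be $M_f$ or $M_f^*$. Then $H(M[[u]],D)$ has no $u$-torsion and surjects onto $H(M)$. In particular $\Delta=0$ on $H(M)$.
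\end{proposition}

\begin{proof}
We use the formality criterion of \cite[\S1]{Ma}. It says that the circle action on a perfect complex $M$ over $\Bbbk$ is trivial if $M\simeq M'\otimes_{\mathrm{THH}(R)}\Bbbk$, where $R\subset\Bbbk$ is a finitely generated subring and $M'$ is a dualizable $\mathrm{THH}(R)$-module in cyclotomic spectra.

By \cite{To}, $U$ and $V$ descend to smooth proper categories over such an $R$. The functor $f$ is given by a perfect bimodule, so it also descends after enlarging $R$. The modules $\mathrm{THH}(U_R)$ and $\mathrm{THH}(V_R)$ are dualizable, since $\mathrm{THH}$ is symmetric monoidal. So is the cofibre $M'$ of the map between them. Thus the circle action on $M_f$, and hence on $M_f^*$, is trivial. The assertions follow.
\end{proof}

\subsection{Calabi--Yau Functors}

Let $T=\cone(V\Lo_UV\to V)$. Then $\HH_\bullet(V,T)$ is the homology of $C_\bullet(V)/C_\bullet(U,V)$, which is a quotient of $M_f$. So a class $\omega\in H^{-n}(M_f)$ has an image $\omega_T\in\HH_n(V,T)$ and a boundary $\partial\omega\in\HH_{n-1}(U)$.

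\begin{definition}[cf.\ \cite{BD,KPS}]
A \emph{weak left Calabi--Yau structure} of dimension $n$ on $f$ is a class $\omega\in H^{-n}(M_f)$ such that
\[
\partial\omega:U^![n-1]\to U,\qquad \omega_T:V^![n]\to T
\]
are isomorphisms. A \emph{weak right Calabi--Yau structure} is a class $\tau\in H^{1-n}(M_f^*)$ that induces, by \eqref{dual}, isomorphisms
\[
V\to V^*[1-n]\ \text{ in } D(V^e),\qquad V/U\to U^*[1-n]\ \text{ in } D(U^e).
\]
A \emph{Calabi--Yau structure} is a lift of a weak one to a class for the differential $D$.
\end{definition}

For a smooth anticanonical divisor in a smooth projective variety, direct image is left Calabi--Yau and restriction is right Calabi--Yau \cite{BD}.

\begin{remark}
Weak right structures are the compatible spherical functors of \cite{KPS}. The adjoints of a spherical functor as in \cite{KKP} are compared in two ways, through the cotwist and through the Calabi--Yau structure of the target. Compatibility means that the two comparisons agree. They differ by an automorphism of $f$, so compatibility can be arranged by rescaling when $f$ has only scalar automorphisms. We do not treat incompatible functors.
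\end{remark}

The following is relative Poincar\'e duality (see \cite{BR,Sh} for left structures). Appendix A proves it for our complexes.

\begin{proposition}\label{pd}
A weak left structure is non-degenerate in $M_f$. A weak right structure is non-degenerate in $M_f^*$.
\end{proposition}

\section{Statement of the Main Theorems and Their Consequences}

\begin{theorem}\label{mainA}
Let $f$ be a functor between smooth proper categories with a weak left or right Calabi--Yau structure. Then $\g_f$ and $\g(Z_f)$ are homotopy abelian. In particular, the deformations of $f$ and of $Z_f$ are unobstructed.
\end{theorem}

\begin{remark}
By Proposition \ref{degen}, every weak structure on $f$ lifts to a Calabi--Yau structure. For smooth proper categories this also answers the lifting question in \cite[\S1.3]{KPS}.
\end{remark}

\subsection{Noncommutative Tyurin Degenerations}

The \emph{normal bimodule} of a functor $g:Y\to X$ is the $Y$-bimodule
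\[
P_g=\cone\big(Y(-,-)\to X(g-,g-)\big).
\]
Up to shift, it is the cotwist of $g$.

\begin{definition}
A \emph{Tyurin datum} consists of two functors $g_i:Y\to X_i$ between smooth proper categories, with $n$-dimensional left Calabi--Yau structures whose boundaries on $Y$ agree up to sign. Its \emph{central fibre} is $W=X_1\sqcup_YX_2$. The datum is \emph{d-semistable} if $P_{g_1}[1]$ and $P_{g_2}[1]$ are mutually inverse bimodules.
\end{definition}

The gluing theorem of Brav and Dyckerhoff \cite{BD} says that left Calabi--Yau structures on $A\sqcup A'\to B$ and $A'\sqcup A''\to B'$, compatible on $A'$, induce one on $A\sqcup A''\to B\sqcup_{A'}B'$. Hence $W$ is smooth and left Calabi--Yau of dimension $n$. In particular $C_\bullet(W)[[u]]$ has a $D$-cycle of degree $-n$ with non-degenerate constant term. The finite $W$-modules form the fibre product $X_1\times_YX_2$ considered in \cite{KPS}.

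\begin{definition}
A class $\theta\in\HH^2(W)$ is a \emph{smoothing class} if the cone of $\theta:W\to W[2]$ is a finite bimodule. A \emph{formal smoothing} of $W$ is a Maurer--Cartan element $\sum_{j\ge1}t^j\gamma_j$ of $\g(W)[[t]]$ such that $[\gamma_1]$ is a smoothing class.
\end{definition}

\begin{example}\label{geom}
Let $X_0=X_1\cup_DX_2$ be as in the introduction, and let $g_i$ be the direct images from $D$. Then $W=D^b\mathrm{Coh}(X_0)$ by \cite[Ch.~8, App.~A]{GR}, and $P_{g_i}[1]$ is the tensor product with $N_{D/X_i}$. So d-semistability has its usual meaning.

Let $i:X_0\to\mathcal X$ be a flat deformation over $\Bbbk[[t]]$ with first order class $\theta$. For $F\in W$ there is the standard triangle
\[
F[1]\to Li^*i_*F\to F\xrightarrow{\ \theta\ }F[2].
\]
Up to shift, the value of $\cone\theta$ on $(F,G)$ is therefore $\RHom_{\mathcal X}(i_*F,i_*G)$. This is finite for all $F,G$ if $\mathcal X$ is regular along $X_0$. Skyscraper sheaves give the converse. Thus $\theta$ is a smoothing class exactly when the total space is regular along $X_0$.
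\end{example}

\begin{theorem}\label{mainB}
Let $W$ be the central fibre of a d-semistable Tyurin datum.
\begin{enumerate}
\item $W$ has a smoothing class.
\item Assume that $\HH^j(Y)=0$ for all odd $j\le1$. Then every class in $\HH^2(W)$ is the first order term of a deformation over $\Bbbk[[t]]$. In particular, $W$ has a formal smoothing.
\end{enumerate}
\end{theorem}

\begin{remark}\label{hyp}
Let $Y=D^b(D)$, with $D$ smooth and projective of dimension $n-1$ and $K_D$ trivial. Negative Hochschild cohomology vanishes, and $\HH^1(Y)=H^1(\mathcal O_D)\oplus H^0(T_D)$. Both summands have dimension $h^{n-2}(\mathcal O_D)$, by Serre duality and Hodge symmetry. The hypotheses of \cite{KN} are $H^{n-2}(\mathcal O_{X_i})=0$ and $H^{n-1}(\mathcal O_{X_0})=0$. They give $H^{n-2}(\mathcal O_D)=0$ by Mayer--Vietoris, so they imply ours.
\end{remark}

The theorem applies to varieties glued along a derived equivalence, where there need be no scheme $X_0$ at all.

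\begin{corollary}
Let $X_1,X_2$ be smooth projective varieties with connected smooth anticanonical divisors $D_i$, and assume $H^1(\mathcal O_{D_1})=0$. Let $\Phi:D^b(D_1)\to D^b(D_2)$ be a Fourier--Mukai equivalence intertwining $\otimes N_{D_1/X_1}$ with $\otimes N_{D_2/X_2}^{-1}$. Then the pushout of $D^b(X_1)$ and $D^b(X_2)$ along $\Phi$ has a formal smoothing.
\end{corollary}

\begin{proof}
The top negative cyclic homology of $D_1$ is the line $H^0(K_{D_1})$, so the two boundary structures agree after rescaling. Apply Theorem \ref{mainB}, using Example \ref{geom} and Remark \ref{hyp}.
\end{proof}

For instance, take two threefolds fibred over $\mathbb P^1$ in anticanonical K3 surfaces. The normal bundles are trivial, so $\Phi$ may be any derived equivalence between two smooth fibres.

\section{Smoothing Class and Negative Cyclic Homology}

Fix a d-semistable Tyurin datum. We first replace the two functors by one. The proof is in Appendix B.

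\begin{proposition}\label{one}
There is a smooth proper category $X$ and a functor $g:Y\to X$ with an $n$-dimensional left Calabi--Yau structure, such that $P_g\simeq Y[-3]$ and $W$ is the quotient of $X$ by the image of $g$.
\end{proposition}

Represent $g$ by an inclusion $B\subset A$ of categories with finitely many objects. Let $\omega\in H^{-n}(M_g)$ be its weak structure. Let $E\subset A$ be the full subcategory on the objects of $B$, and put $P=E/B$. Fix an isomorphism $P\simeq B[-3]$ in $D(B^e)$.

We take for $W$ the dg quotient of $A$ by $E$. We use the following standard facts \cite{Dr,Ke1}:
\begin{equation}\label{quot}
W\simeq\cone(A\Lo_EA\to A),\qquad W\Lo_AW\simeq W,\qquad
C_\bullet(W)\simeq C_\bullet(A)/C_\bullet(E).
\end{equation}
The first holds for $A$-bimodules and the last for mixed complexes. The restriction of $W$ to $E$ on either side is acyclic.

\subsection{Two Filtrations}

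Choose a graded complement of $B$ in $E$, and call its elements \emph{outer letters}. Define the following subspaces, which do not depend on the choice.
\begin{itemize}
\item $\Br_j\subset\Br E$ is spanned by words with at most $j$ outer letters.
\item $G_j\subset C_\bullet(E)$ is spanned by words with at most $j$ outer letters among $a_1,\dots,a_l$.
\item $F_j\subset C_\bullet(E)$ is spanned by words with at most $j$ outer letters among $a_0,a_1,\dots,a_l$.
\end{itemize}
They are zero for $j<0$. We have subcomplexes
\[
C_\bullet(B)=F_0\subset G_0\subset F_1\subset G_1\subset\cdots,
\]
and $\Delta$ preserves each $F_j$. For $j\ge1$, both $F_j/G_{j-1}$ and $G_{j-1}/F_{j-1}$ are cyclic bar constructions over $B$ on $j$ copies of $P$. They compute $\HH_\bullet(B,P^{\otimes j})$, with derived tensor power over $B$, shifted by $[j]$ and $[j-1]$ respectively. Hence
\begin{equation}\label{gr}
F_j/G_{j-1}\simeq C_\bullet(B)[-2j],\qquad G_{j-1}/F_{j-1}\simeq C_\bullet(B)[-2j-1].
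\end{equation}

\begin{lemma}\label{connes}
$\Delta$ induces a quasi-isomorphism $G_0/F_0\to(F_1/G_0)[-1]$.
\end{lemma}

\begin{proof}
Let $\mathsf R=B\otimes\Br B\otimes B$ be the bar resolution. Then
\[
G_0/F_0=P\otimes_{B^e}\mathsf R,\qquad F_1/G_0=P[1]\otimes_{B^e}(\mathsf R\otimes_B\mathsf R),
\]
where the middle factor $B$ in $\mathsf R\otimes_B\mathsf R$ carries $a_0$. The operator $\Delta$ cuts the word in $\Br B$ at every place and inserts $a_0=1$. So it is induced by the comultiplication $\mathsf R\to\mathsf R\otimes_B\mathsf R$. This is a homotopy equivalence of cofibrant resolutions of $B$.
\end{proof}

\subsection{Construction of the Smoothing Class}

Consider the cofibrant $A$-bimodules
\[
T_j=A\otimes(\Br A/\Br_{j-1})\otimes A,\qquad \Gamma_j=A\otimes(\Br_j/\Br_{j-1})\otimes A,
\]
which are subquotients of the bar resolution of $A$. They form triangles
\begin{equation}\label{tri}
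\Gamma_j\to T_j\to T_{j+1}\xrightarrow{\ \partial_j\ }\Gamma_j[1].
\end{equation}
Applying $A\otimes_{A^e}-$ turns $T_j$ into $C_\bullet(A)/G_{j-1}$ and $\Gamma_j$ into $G_j/G_{j-1}$.

For a $B$-bimodule $Q$ put $\Ind Q=A\Lo_BQ\Lo_BA$. Then
\[
T_0\simeq A,\qquad T_1\simeq T,\qquad \Gamma_0=\Ind B,\qquad \Gamma_1=\Ind P[1]\simeq\Gamma_0[-2].
\]
Since $B$ is smooth and $A$ is proper, $\Gamma_0$ and $\Gamma_1$ are finite. Hence so are $T_1$ and $T_2$.

\begin{lemma}\label{second}
There is a morphism $s:T_1\to T_2[2]$ in $D(A^e)$ with $\partial_1s=\partial_0$, under the identification $\Gamma_1[3]\simeq\Gamma_0[1]$.
\end{lemma}

\begin{proof}
There is a map $\HH_\bullet(B,Q)\to\HH_\bullet(A,\Ind Q)$, natural in $Q\in D(B^e)$. For $Q=B$ it is induced by $F_0\subset G_0$, and it sends $\partial\omega$ to $\partial_0\omega_T$. For $Q=P[1]$ it is induced by $F_1/G_0\subset G_1/G_0$.

By Lemma \ref{connes}, there is a cycle $z\in G_0/F_0\subset M_g$ such that the class of $\Delta z$ in $H^{3-n}(F_1/G_0)$ corresponds to $\partial\omega$ under $P[1]\simeq B[-2]$. By naturality, its class in $\HH_\bullet(A,\Gamma_1)$ corresponds to $\partial_0\omega_T$.

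By Proposition \ref{degen}, $\Delta z=by$ for some $y\in M_g$ of degree $2-n$. Since $\Delta z\in G_1/F_0$, the chain $y$ is a cycle in $C_\bullet(A)/G_1$. By \eqref{dual} it defines a morphism $y:A^![n]\to T_2[2]$. Its boundary $\partial_1y$ is the class of $\Delta z$, that is, $\partial_0\omega_T$. Put $s=y\,\omega_T^{-1}$.
\end{proof}

The morphism $s$ is analogous to the second natural transformation in Seidel's noncommutative pencils \cite{Se}, which there comes from holomorphic curves.

For an $A$-bimodule $Q$, let ${}_EQ$ be its restriction to $E$ on the left.

\begin{lemma}\label{bpf}
The morphism ${}_Es$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Naturally in $j$, we have
\[
{}_ET_j\simeq\cone\big(E\otimes\Br_{j-1}\otimes{}_EA\to{}_EA\big).
\]
The usual contraction $a_0[a_1|\cdots|a_l]a\mapsto\pm1[a_0|a_1|\cdots|a_l]a$ of the augmented bar complex raises $j$ by at most one. So ${}_ET_j\to{}_ET_{j+1}$ is zero on cohomology. By \eqref{tri}, $\partial_j$ is injective on $H({}_ET_{j+1})$, and the total dimensions $h_j=\dim H({}_ET_j)$ satisfy
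\[
h_j+h_{j+1}=\dim H({}_E\Gamma_j).
\]

In the triangle ${}_EA\to E\Lo_B{}_EA\to P\Lo_B{}_EA$, the first map is split by multiplication and the third term is ${}_EA[-3]$. The middle term is ${}_E\Gamma_0$. So ${}_E\Gamma_0$ and ${}_E\Gamma_1$ both have cohomology of dimension $2h_0$. It follows that $h_0=h_1=h_2$.

Now $\partial_1s=\partial_0$ shows that ${}_Es$ is injective on cohomology. It is bijective because $h_1=h_2$.
\end{proof}

\begin{proposition}\label{theta}
$W$ has a smoothing class.
\end{proposition}

\begin{proof}
The functor $W\Lo_A-$ kills $\Gamma_0$ and $\Gamma_1$, so $W\Lo_AT_j\simeq W$ for $j\le2$. By \eqref{quot},
\[
\theta=W\Lo_As\Lo_AW
\]
is a morphism $W\to W[2]$ in $D(W^e)$. Its cone is $W\Lo_AQ\Lo_AW$, where $Q=\cone s$ is finite.

By Lemma \ref{bpf}, ${}_EQ$ is acyclic. So $W\Lo_AQ\simeq Q$ by \eqref{quot}. On the other hand, $W\Lo_AQ$ is the cone of a morphism $W\to W[2]$ of $W$-$A$-bimodules, so its restriction to $E$ on the right is acyclic. Tensoring it on the right with $W$ therefore does not change it. Thus $\cone\theta\simeq Q$ as an $A$-bimodule. Since $A$ and $W$ have the same objects, $\cone\theta$ is finite.
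\end{proof}

\subsection{Torsion in Negative Cyclic Homology}

\begin{lemma}\label{weight}
For $j\ge1$, the module $H\big((F_j/F_{j-1})[[u]]\big)$ is killed by $u$ and embeds in $H(F_j/G_{j-1})$.
\end{lemma}

\begin{proof}
The mixed complex $F_j/F_{j-1}$ is the part of weight $j$ in $C_\bullet(B\oplus P)$, where $B\oplus P$ is the trivial square-zero extension. Let $\epsilon$ be the derivation equal to $0$ on $B$ and to $1$ on $P$. Then $\delta\epsilon=0$, and $L_\epsilon=j$ in weight $j$. So \eqref{cartan} gives $[D,I_\epsilon]=ju$, which proves the first assertion.

Let $x=x_0+ux_1+\cdots$ be a $D$-cycle such that $x_0$ is exact in $F_j/G_{j-1}$. After subtracting a $D$-boundary, we may assume that every word of $x_0$ has $a_0\in P$. The operator $\iota_\epsilon$ multiplies $a_0$ by an element of $P$, so $\iota_\epsilon x_0=0$. Hence $I_\epsilon x=ux'$ for some $x'$. Then $DI_\epsilon x=jux$ gives $Dx'=jx$, so $x$ is exact.
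\end{proof}

\begin{proposition}\label{torsion}
If $\HH^{i+n-2j}(Y)=0$ for all $j\ge1$, then $H^i(C_\bullet(W)[[u]])$ contains no nonzero $u$-torsion element.
\end{proposition}

\begin{proof}
Put $N=C_\bullet(E)/F_0$. By \eqref{gr}, $C_\bullet(E)/F_j$ has no cohomology in degrees below $2j-c$, for a constant $c$. The same holds for its negative cyclic complex, by $u$-adic approximation. So in each degree $H(N[[u]])$ equals $H((F_j/F_0)[[u]])$ for large $j$.

By Lemma \ref{weight}, $H(N[[u]])$ is therefore a torsion module. Moreover $H^{i+1}(N[[u]])$ has a finite filtration by subquotients of the spaces
\[
H^{i+1-2j}(C_\bullet(B))\cong\HH^{i+n-2j}(Y),\qquad j\ge1,
\]
where the isomorphism is given by $\partial\omega$. Hence $H^{i+1}(N[[u]])=0$.

By \eqref{quot} there is a triangle of mixed complexes $N\to M_g\to C_\bullet(W)$. The module $H(M_g[[u]])$ is torsion-free by Proposition \ref{degen}, so the map to it from $H(N[[u]])$ is zero. Thus
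\[
H(M_g[[u]])\to H(C_\bullet(W)[[u]])
\]
is injective in all degrees, and it is surjective in degree $i$. The proposition follows.
\end{proof}

\section{Proof of the Main Theorems}

Both theorems follow from one statement about Cartan modules.

\begin{proposition}\label{key}
Let $M$ be a Cartan module over $\g$, and let $\Omega_0\in M[[u]]$ be a $D$-cycle of degree $-n$ with non-degenerate constant term. Let $\Lambda$ be a graded-commutative algebra such that $\Lambda\otimes H(M[[u]])$ has no $u$-torsion in degrees $1-n$ and $3-n$. Then every cocycle $\gamma_1\in(\Lambda\otimes\g)^1$ extends to a Maurer--Cartan series $\sum_{j\ge1}t^j\gamma_j$ with $\gamma_j\in(\Lambda\otimes\g)^1$.
\end{proposition}

Here $t$ has degree $0$. In the proof all complexes are tensored with $\Lambda$, which we omit from the notation.

\subsection{The System of Order $r$}

A \emph{system of order $r$} is a pair
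\[
\gamma=t\gamma_1+\cdots+t^r\gamma_r,\qquad \Omega=\Omega_0+t\Omega_1+\cdots+t^r\Omega_r,
\]
with $\Omega_j\in M[[u]]$ of degree $-n$, such that
\[
\delta\gamma+\tfrac12[\gamma,\gamma]\equiv0,\qquad D_\gamma\Omega\equiv0\pmod{t^{r+1}}.
\]

A system of order $1$ exists. Indeed, \eqref{cartan} gives $uL_{\gamma_1}\Omega_0=DI_{\gamma_1}\Omega_0$. So the cycle $L_{\gamma_1}\Omega_0$ has a torsion class of degree $1-n$. It therefore equals $-D\Omega_1$ for some $\Omega_1$.

Corrections to a system lie in the complex $\mathfrak h=\g\oplus M[[u]]$, with
\[
d(x,w)=(-\delta x,\ Dw+L_x\Omega_0).
\]
We shift the two summands so that
\[
p:\mathfrak h\to M[[u]],\qquad p(x,w)=I_x\Omega_0+uw
\]
has degree zero. By \eqref{cartan}, $p$ is a chain map. It maps the subcomplex $M[[u]]$ isomorphically onto $uM[[u]]$. On the quotients it induces contraction with the constant term of $\Omega_0$. Hence $p$ is a quasi-isomorphism.

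\subsection{From Order $r$ to Order $r+1$}

Given a system of order $r$, define $o$ and $e$ by
\begin{equation}\label{err}
\delta\gamma+\tfrac12[\gamma,\gamma]\equiv t^{r+1}o,\qquad D_\gamma\Omega\equiv t^{r+1}e\pmod{t^{r+2}}.
\end{equation}
The Bianchi identity gives $\delta o=0$. The identity $D_\gamma^2=L_{\delta\gamma+\frac12[\gamma,\gamma]}$ gives $De=L_o\Omega_0$. So $(-o,e)$ is a cycle in $\mathfrak h$.

Adding $t^{r+1}(x,w)$ to $(\gamma,\Omega)$ changes $(-o,e)$ by $d(x,w)$. Since $p$ is a quasi-isomorphism, it suffices to prove that
\[
\xi=p(-o,e)=ue-I_o\Omega_0
\]
is $D$-exact. This cycle has degree $3-n$, so by hypothesis it is enough to prove that it is exact in $M(\!(u)\!)$.

We work in the complex $\mathcal M=\big(M(\!(u)\!)[t]/t^{r+1},D_\gamma\big)$. Modulo $t^{r+1}$ the element $\gamma$ is Maurer--Cartan, so \eqref{cartan} applies. A dot denotes $\partial/\partial t$.

\medskip\noindent\emph{Claim 1. The cycle $t^r\xi$ is exact in $\mathcal M$.}

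Differentiating \eqref{err} gives, modulo $t^{r+1}$,
\[
\delta_\gamma\dot\gamma\equiv(r+1)t^ro,\qquad D_\gamma\dot\Omega+L_{\dot\gamma}\Omega\equiv(r+1)t^re .
\]
Using \eqref{cartan} and $D_\gamma\Omega\equiv0$, we obtain
\[
D_\gamma\big(I^\gamma_{\dot\gamma}\Omega+u\dot\Omega\big)
=uL_{\dot\gamma}\Omega-I^\gamma_{\delta_\gamma\dot\gamma}\Omega+uD_\gamma\dot\Omega=(r+1)t^r\xi .
\]

\medskip\noindent\emph{Claim 2. The subcomplex $t^r\mathcal M$ is a retract of $\mathcal M$.}

Put $\nabla=t\partial_t+u^{-1}I^\gamma_{t\dot\gamma}$, which is Getzler's connection along $t\partial_t$. We have $[D_\gamma,t\partial_t]=-L_{t\dot\gamma}$ and $\delta_\gamma(t\dot\gamma)\equiv0$. So $\nabla$ commutes with $D_\gamma$ by \eqref{cartan}. It preserves the $t$-adic filtration and acts by $j$ on $t^j\mathcal M/t^{j+1}\mathcal M$. Hence
\[
\prod_{j=0}^{r-1}\frac{\nabla-j}{r-j}
\]
is a chain map $\mathcal M\to t^r\mathcal M$ which is the identity on $t^r\mathcal M$.

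\medskip
By the two claims, $t^r\xi$ is exact in $t^r\mathcal M\cong(M(\!(u)\!),D)$. So the system extends to order $r+1$, and Proposition \ref{key} follows by induction. \qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{mainA}]
Take $\g=\g_f$, with $M=M_f$ in the left case and $M=M_f^*$ in the right case. By Propositions \ref{degen} and \ref{pd}, the weak structure lifts to a $D$-cycle $\Omega_0$ with non-degenerate constant term, and $H(M[[u]])$ is torsion-free. Also $H(\g_f)$ is finite-dimensional, being a shift of $H(M)$.

Choose cocycles $x_a$ representing a homogeneous basis of $H(\g_f)$. Let $\Lambda$ be the free graded-commutative algebra on variables $\lambda^a$ of degree $1-|x_a|$. Apply Proposition \ref{key} to $\gamma_1=\sum_a\lambda^ax_a$. At each step the pair $(o,e)$ is homogeneous of polynomial degree $r+1$ in the $\lambda^a$, so we may choose $\gamma_j$ and $\Omega_j$ homogeneous of degree $j$.

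Such a Maurer--Cartan series is the same as an $L_\infty$-morphism to $\g_f$ from $H(\g_f)$ with all brackets zero. Its linear term is $[x_a]\mapsto x_a$, so it is a quasi-isomorphism. Thus $\g_f$ is homotopy abelian. So is $\g(Z_f)$, by Proposition \ref{glued}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Part (1) is Proposition \ref{theta}. Under the hypothesis of (2), Proposition \ref{torsion} applies with $i=1-n$ and with $i=3-n$. Now use Proposition \ref{key} with $\g=\g(W)$, $M=C_\bullet(W)$, $\Lambda=\Bbbk$, and $\Omega_0$ the Calabi--Yau structure of $W$.
\end{proof}

\appendix
\section{Appendix}

This appendix proves Propositions \ref{glued} and \ref{pd}. Let $K\subset\g_f$ consist of the cochains vanishing on $\Br\,U$. It is the kernel of each of the surjections
\[
\g_f\to\g(U),\qquad \mathrm{res}:\g(V)\to C^\bullet(U,V)[1].
\]

\begin{proof}[Proof of Proposition \ref{glued}]
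A composable word in $Z_f$ is in particular a composable word in $V$. Evaluating $\phi\in\g_f$ on such words defines a cochain on $Z_f$, because $\phi(\Br\,U)\subset U$. This commutes with insertion of cochains and with the structure maps. So it is a dg Lie map $\g_f\to\g(Z_f)$ over $\g(U)$. It remains to compare $K$ with $K'=\ker(\g(Z_f)\to\g(U))$.

Sorting words by whether they cross from $U$ to $V$ identifies $K'$ with the homotopy fibre of a map
\[
\alpha:\g(V)\to\Hom(\Br\,U\otimes V\otimes\Br V,V)[1].
\]
Here $\alpha(\phi)$ sends $[\,]\otimes m\otimes w$ to $\pm m\,\phi(w)$, and vanishes when the first word is nonempty.

Let $\mathrm{ev}$ be the map from the target of $\alpha$ to $C^\bullet(U,V)[1]$ that cuts a word of $\Br\,U$ at every place and inserts $m=1$. It is induced by a map of cofibrant resolutions of the $U$-$V$-bimodule $V$,
\[
U\otimes\Br\,U\otimes V\to U\otimes\Br\,U\otimes V\otimes\Br V\otimes V,
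\]
so it is a quasi-isomorphism. Since $\mathrm{ev}\circ\alpha=\pm\mathrm{res}$, we get a quasi-isomorphism from $K'$ to the homotopy fibre of $\mathrm{res}$.

Cochains in $K$ are normalized, so $\mathrm{ev}$ kills their crossing components. The composite from $K$ to the homotopy fibre of $\mathrm{res}$ is thus the inclusion of the kernel of a surjection. It is a quasi-isomorphism, and hence so is $K\to K'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pd}]
\emph{Left case.} Lift $\omega$ to a chain $\tilde\omega\in C_\bullet(V)$. Replace $M_f$ by the quasi-isomorphic cone of $C_\bullet(U)\to C_\bullet(V)$. The contraction lifts to $\phi\mapsto(\iota_\phi\tilde\omega,\pm\iota_\phi b\tilde\omega)$, which sends $K$ into $C_\bullet(V)$.

On the quotient $\g(U)$ it induces the cap product with $\partial\omega$, which is a quasi-isomorphism. For the subcomplex, note that $K[-1]=\Hom_{V^e}(T,V)$ for the cofibrant model
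\[
T=V\otimes(\Br V/\Br\,U)\otimes V .
\]
The cap product sends a cocycle $\phi\in K$ to $\phi_*\omega_T\in\HH_\bullet(V)$. By \eqref{dual} this is precomposition with the isomorphism $\omega_T:V^![n]\to T$. The five lemma finishes this case.

\emph{Right case.} Regard $\tau$ as a functional on $C_\bullet(V)$ vanishing on $C_\bullet(U)$. The map $\phi\mapsto\pm\tau\circ\iota_\phi$ sends $\g(V)$ to $C_\bullet(V)^*$, and $\g_f$ into $M_f^*$. On the quotients it gives a map
\[
\g(V)/\g_f=C^\bullet(U,V/U)[1]\longrightarrow C_\bullet(U)^*.
\]
By \eqref{dual}, the maps on $\g(V)$ and on $\g(V)/\g_f$ are those induced on Hochschild cohomology by $V\to V^*[1-n]$ and $V/U\to U^*[1-n]$. Both are isomorphisms, and the five lemma applies again.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{one}]
Let $J$ be the linear category of the quiver $1\to2$. Define
\[
X=X_1\sqcup_Y(Y\otimes J)\sqcup_YX_2 ,
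\]
where $X_i$ is attached along $Y\otimes\{i\}$. Thus $X$ is obtained from $X_1\sqcup X_2$ by freely adjoining a natural transformation $g_1\to g_2$. The $X_i$ are full subcategories, there are no morphisms from $X_2$ to $X_1$, and
\[
X(x_1,x_2)=X_2(g_2-,x_2)\Lo_YX_1(x_1,g_1-).
\]
This bimodule is finite because $Y$ is smooth, hence perfect. So $X$ is proper, and it is smooth as the gluing of two smooth categories along a perfect bimodule \cite{LS}.

Put $g=\cone(g_1\to g_2):Y\to X$. Killing the image of $g$ inverts the natural transformation, which replaces $Y\otimes J$ by $Y$. So the quotient is $W$.

By \cite[\S5]{BD}, the functor $\Bbbk\sqcup\Bbbk\sqcup\Bbbk\to\mathrm{Perf}\,J$ given by the objects $1$, $2$ and $\cone(1\to2)$ has a left Calabi--Yau structure of dimension $1$. (Shifting these objects changes only the signs of the boundary classes.) Inverse dualizing bimodules commute with tensor products. Tensoring with $Y$ therefore gives an $n$-dimensional structure on $Y\sqcup Y\sqcup Y\to Y\otimes J$, whose three boundary components are that of $Y$ up to sign. Change the signs of the structures on $g_1$ and $g_2$ if necessary. The gluing theorem of \cite{BD} then gives the required structure on $g$.

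It remains to compute $P_g$. Put $E_i=X_i(g_i-,g_i-)$. By the description of the morphisms in $X$, the bimodule $X(g-,g-)$ is the homotopy fibre product of the lower right corner of
\[
\begin{array}{ccc}
Y&\longrightarrow&E_1\\
\downarrow&&\downarrow\\
E_2&\longrightarrow&E_2\Lo_YE_1 .
\end{array}
\]
The unit $Y\to X(g-,g-)$ is the map induced by this square. So $P_g[1]$ is the total cofibre of the square. The square is the tensor product of the arrows $Y\to E_2$ and $Y\to E_1$. Its total cofibre is therefore $P_{g_2}\Lo_YP_{g_1}$, which is $Y[-2]$ by d-semistability. Hence $P_g\simeq Y[-3]$.
\end{proof}

\end{document}
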